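# Higher finiteness properties of the weak commutativity construction for pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochloukova and Mendonça proved that the pro-$p$ weak commutativity construction $\mathfrak X_p$ preserves type $FP_2$, and that $\mathfrak X_p(F)$ is not $FP_3$ for $F$ free non-abelian. We determine exactly when $\mathfrak X_p(G)$ is $FP_3$, $FP_4$ or $FP_\infty$. For example, it is $FP_3$ if and only if $G$ is $FP_3$ and $G/G''$ is finitely presented. The same criterion decides $FP_n$ for every $n$ if $G$ is 2-generated or metabelian. For Rocco's construction $\nu_p(G)$ we decide $FP_n$ for all $G$ and $n$. The starting point is a formula for Sidki's abelian kernel, which also holds for abstract groups.

## 1. Introduction

Sidki [Si] associated to a group $G$ the group
$$\mathfrak X(G)=\langle G,G^\psi\mid [g,g^\psi]=1\text{ for all }g\in G\rangle ,$$
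where $G^\psi$ is a copy of $G$. For a pro-$p$ group $G$, the same presentation in the pro-$p$ category defines $\mathfrak X_p(G)$ [KM]. In both cases there is a homomorphism $\rho$ to $G\times G\times G$ with $\rho(g)=(g,g,1)$ and $\rho(g^\psi)=(1,g,g)$. Its kernel $W$ is abelian. We put $Q=G/G'$ and $M=G'/G''$, and write $\bar g$ for the image of $g$ in $Q$.

### Previous results

* Kochloukova and Mendonça [KM, Theorems B and C] proved that $\mathfrak X_p$, and the pro-$p$ version $\nu_p$ of Rocco's construction, preserve finite presentability and $p$-adic analyticity. They proved that $\mathfrak X_p(F)$ is not $FP_3$ for $F$ free non-abelian.
* For abstract groups, Kochloukova and Sidki [KS] proved that $W$ is finitely generated if $G$ is $FP_2$ and $M$ is a finitely generated group. They also proved that $\mathfrak X$ preserves the class of soluble groups of type $FP_\infty$.
* Bridson and Kochloukova [BK1, BK2] proved that $\mathfrak X$ preserves finite presentability and type $FP_2$, and that $\mathfrak X(G)$ is not $FP_3$ if $G$ maps onto a non-abelian free group. For finitely generated $G$ they showed that $W$ is an extension of a nilpotent module by a subquotient of $M\otimes_{\mathbb ZQ}M$.
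* The fibre product theorem of [KM] has been extended to profinite and discrete groups by Cohen and Shusterman [CS]. Such theorems give sufficient conditions for the image of $\rho$ to be $FP_n$, but they do not control $W$.

To my knowledge, the groups $G$ with $\mathfrak X_p(G)$ of type $FP_n$ had not been characterised for any $n\ge3$.

### New results

Let $p$ be any prime, $G$ a finitely generated pro-$p$ group, and $d$ the torsion-free rank of $Q$. Fix an algebraic closure $K$ of $\mathbb F_p((t))$.

A *character* is a continuous homomorphism $\chi:G\to K_0^\times$, where $K_0\subset K$ is some finite extension of $\mathbb F_p((t))$. Characters form a group under pointwise multiplication. Using continuous cohomology, put
$$b_i(\chi)=\dim_{K_0}H^i(G,K_0(\chi)),\qquad h(\chi)=\inf\{i:b_i(\chi)\ne0\},\qquad U=\{\chi\ne1:b_1(\chi)\ge2\}.$$
Here $\inf\emptyset=\infty$, and $h(\chi)=0$ only for $\chi=1$.

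A *relation* is an identity of characters
$$\alpha\beta\omega_1\cdots\omega_m=1\qquad(\alpha\neq1,\ m\ge0,\ \omega_i\in U).$$
Its *cost* is $2h(\alpha)+h(\beta)+m$. Let $c(G)$ be the infimum of the costs of all relations. Then $3\le c(G)\le\infty$.

**Theorem A.** *Let $n\ge2$.*

1. *If $G$ is $FP_n$ and $c(G)>n$, then $\mathfrak X_p(G)$ is $FP_n$.*
2. *The converse holds for every $G$ if $n\le4$ or $n\ge 2d+2$.*
3. *The converse holds for every $n$ if $U=\emptyset$ (for instance if $G$ is 2-generated), if $d\le2$, or if $G$ is metabelian.*

The case $n=2$ is the finite presentability theorem of [KM].

**Theorem B.**

1. *$\mathfrak X_p(G)$ is $FP_3$ if and only if $G$ is $FP_3$ and $G/G''$ is finitely presented.*
2. *$\mathfrak X_p(G)$ is $FP_\infty$ if and only if $G$ is $FP_\infty$ and, for every character $\chi\neq1$, we have $b_1(\chi)\le1$ and at least one of $h(\chi)$, $h(\chi^{-1})$ is infinite.*
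3. *If $G$ is metabelian and $n\ge2$, then $\mathfrak X_p(G)$ is $FP_n$ if and only if $G$ is.*
4. *For $n\ge2$, the group $\nu_p(G)$ is $FP_n$ if and only if $G$ is $FP_n$ and $2h(\chi)+h(\chi^{-1})>n$ for all $\chi\ne1$.*

I do not know whether the converse in Theorem A holds for arbitrary $G$ in the remaining range $5\le n\le 2d+1$.

In the next theorem $G$ is either an abstract group, with $R=\mathbb Z$ and $\Lambda=\mathbb ZQ$, or a finitely generated pro-$p$ group, with $R=\mathbb Z_p$ and $\Lambda=\mathbb Z_p[[Q]]$. Write $\mathfrak X$ for $\mathfrak X(G)$ or $\mathfrak X_p(G)$, and put $D=[G,G^\psi]\le\mathfrak X$.

Let $\delta:G\to A$ be the universal crossed homomorphism to a $\Lambda$-module, so that $A$ is the Alexander module. Crowell's exact sequence says that $\delta$ identifies $M$ with the kernel of the map $\partial:A\to\Lambda$, $\delta g\mapsto\bar g-1$. Define $\partial(a\wedge b)=\partial(a)b-\partial(b)a$.

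**Theorem C.**

1. *The assignment $[g,h^\psi]\mapsto\delta g\wedge\delta h$ defines an isomorphism $D/D'\cong\bigwedge^2_\Lambda A$.*
2. *There is an exact sequence of $\Lambda$-modules*
$$H_2(G',R)_Q\to W\to{\textstyle\bigwedge^2_\Lambda}A\xrightarrow{\ \partial\ }M\to0 .$$
3. *Suppose $G$ is $FP_2$. Then $W$ is a finitely generated $\Lambda$-module, and it becomes isomorphic to $\bigwedge^2_\Lambda M$ after inverting $q-1$, for any $q\in Q$. It is finitely generated over $R$ if and only if $\bigwedge^2_\Lambda M$ is.*
4. *Suppose $G$ is free of finite rank $r\geq 1$. Then $W$ is isomorphic to the image of the Koszul differential $\bigwedge^3\Lambda^r\to\bigwedge^2\Lambda^r$, a torsion-free $\Lambda$-module of rank $\binom{r-1}2$. The group $\mathfrak X$ is torsion-free, and in the abstract case it is linear.*

That $W$ is not a finitely generated group for abstract free groups of rank at least 3 is mentioned in [BRK] as known but unpublished. A Lie algebra analogue is in [Me].

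The use of characters in characteristic $p$ follows King [Ki2]. The matrices in §2 are a variant of the Magnus embedding. The tensor products of complexes in §6 are modelled on those of Benson and Carlson [BC].

**Conventions.** Actions are on the left and $[x,y]=xyx^{-1}y^{-1}$. In the pro-$p$ case subgroups are closed and maps are continuous.

## 2. Proof of Theorem C

The group $D$ is the kernel of the map $\mathfrak X\to G\times G$ given by the outer coordinates of $\rho$. Let $L$ be the kernel of the middle coordinate. We use the following facts from [Si], [BK1] and [KM].

* $\mathfrak X=L\rtimes G$, $W=D\cap L$ and $[D,L]=1$.
* The image of $\rho$ is $P=\{(g_1,g_2,g_3):\bar g_1\bar g_3=\bar g_2\}$.
* If $G$ is finitely generated, so is $L$.

Thus $W$ is central in $DL$, the middle coordinate gives $D/W\cong G'$, and
$$L/W\cong S:=\{(g_1,g_3)\in G\times G:\bar g_1\bar g_3=1\}.$$
Also $\mathfrak X/DL\cong Q$, with $g$ and $g^\psi$ both mapping to $\bar g$. So conjugation makes $W$, $D/D'$ and the homology groups of $L$ and $S$ into $\Lambda$-modules.

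**Part 1.** Write $\langle g,h\rangle$ for the class of $[g,h^\psi]$ in $D/D'$. The commutator identities give
$$\langle gg',h\rangle=\langle g,h\rangle+\bar g\langle g',h\rangle,\qquad \langle g,hh'\rangle=\langle g,h\rangle+\bar h\langle g,h'\rangle .$$
Hence $\delta g\otimes\delta h\mapsto\langle g,h\rangle$ defines a surjection $A\otimes_\Lambda A\to D/D'$. It kills every $\delta g\otimes\delta g$. Expanding $\delta(gh)\otimes\delta(gh)$ shows that it also kills $\delta g\otimes\delta h+\delta h\otimes\delta g$. So it factors through $\bigwedge^2A$.

To construct the inverse, define representations of $G$ and $G^\psi$ over the exterior algebra of $A$ by
$$\Phi(g)=\begin{pmatrix}\bar g&\delta g&0\\0&1&0\\0&0&1\end{pmatrix},\qquad 
\Phi(h^\psi)=\begin{pmatrix}\bar h&0&0\\0&\bar h&\delta h\\0&0&1\end{pmatrix}.$$
Multiplying out gives $[\Phi(g),\Phi(h^\psi)]=1+(\delta g\wedge\delta h)e_{13}$. This is trivial for $g=h$, so $\Phi$ is a representation of $\mathfrak X$. Conjugation by $\Phi(g)$ or $\Phi(g^\psi)$ sends $1+ze_{13}$ to $1+\bar gze_{13}$. The corner entry is therefore an equivariant homomorphism $D\to\bigwedge^2A$, and it induces the inverse.

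**Part 2.** We have $\delta[g,h]=\partial(\delta g\wedge\delta h)$. So the five-term sequence of the central extension $W\to D\to G'$ gives an exact sequence
$$H_2(G',R)\xrightarrow{\ \tau\ }W\to{\textstyle\bigwedge^2}A\xrightarrow{\ \partial\ }M\to0 .$$
We must show that $\tau$ factors through the coinvariants.

The group $L_1=\rho^{-1}(G'\times1\times1)\le L$ is another central extension of $G'$ by $W$. Let $\tau_1$ be its transgression. The group $L$ acts on this extension, trivially on $W$ and through all of $G$ on $G'$. Hence $\tau_1$ factors through $H_2(G',R)_Q$.

Since $[D,L_1]=1$, multiplication is a homomorphism from the fibre product $D\times_{G'}L_1$ to the subgroup $WG'=W\times G'$ of $\mathfrak X$. So the Baer sum of the two extensions splits, and $\tau=-\tau_1$.

**Part 3.** The ring $\Lambda$ is Noetherian, and both $A$ and $H_2(G',R)\cong H_2(G,\Lambda)$ are finitely generated over it. Hence so is $W$.

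Let $Z=\ker(\partial:\bigwedge^2A\to M)$. After inverting $\bar g-1$ we have $A=M\oplus\Lambda\,\delta g$, with the second summand free. Then $\bigwedge^2A=\bigwedge^2M\oplus(\delta g\wedge M)$. The map $\partial$ kills the first summand and is injective on the second. Together with part 2, this shows that both maps
$$W\to Z\leftarrow{\textstyle\bigwedge^2}M$$
become isomorphisms after inverting $\bar g-1$. Their kernels and cokernels are thus killed by a power of the augmentation ideal, so they are finitely generated over $R$.

**Part 4.** Here $H_2(G',R)=0$ and $A=\Lambda^r$, so $W\cong Z$. If $x_1,\dots,x_r$ is a basis of $G$, the elements $\bar x_i-1$ form a regular sequence. Exactness of their Koszul complex gives the description of $Z$. Both $W$ and $P$ are torsion-free, and hence so is $\mathfrak X$. Finally, $\Phi$ is injective on $W$, so $\rho\times\Phi$ is injective. In the abstract case both factors have linear image over $\mathbb C$. ∎

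## 3. Supports

From now on $G$ is a pro-$p$ group of type $FP_n$, with $n\geq 2$. This loses nothing, because $G$ is a retract of both $\mathfrak X_p(G)$ and $\nu_p(G)$.

Homology has coefficients in $\mathbb F_p$ unless others are shown. A pro-$p$ group is $FP_n$ if and only if its homology is finite in degrees at most $n$ [Ki1].

Put $\Omega=\mathbb F_p[[Q]]$, a complete Noetherian local ring of dimension $d$. A character extends to a ring homomorphism $\Lambda\to\Omega\to K$. For a finitely generated $\Lambda$-module $Y$, put
$$\operatorname{supp}Y=\{\chi:Y\otimes_{\Lambda,\chi}K\ne0\}=\{\chi:\chi(\operatorname{Ann}Y)=0\}.$$
In a short exact sequence, the support of the middle term is the union of the other two. The following lemma is a version of results of King [Ki2].

**Lemma 1.** *Let $Y,Y_1,\dots,Y_r$ be finitely generated $\Omega$-modules.*

*(a) $Y$ is finite if and only if $\operatorname{supp}Y\subseteq\{1\}$.*

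*(b) Give $Y_1\hat\otimes\cdots\hat\otimes Y_r$, formed over $\mathbb F_p$, the diagonal action. It is finitely generated over $\Omega$ if and only if no tuple in $\prod_i\operatorname{supp}Y_i$ other than $(1,\dots,1)$ has product $1$. In that case its support is $\{\chi_1\cdots\chi_r:\chi_i\in\operatorname{supp}Y_i\}$.*

*Proof.* (a) A finite module is killed by a power of the maximal ideal. An infinite one is supported at some prime $\mathfrak p$ with $\dim\Omega/\mathfrak p=1$. The domain $\Omega/\mathfrak p$ is finite over a subring isomorphic to $\mathbb F_p[[t]]$, so it embeds continuously in some $K_0$. This gives a non-trivial character in the support.

(b) Let $Y$ be the tensor product. It is finitely generated over $\Omega_r=\mathbb F_p[[Q^r]]$, with support $\prod_i\operatorname{supp}Y_i$. Its diagonal coinvariants are supported on the tuples with product $1$. The first claim follows from (a) and the profinite Nakayama lemma.

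If $Y$ is finitely generated over $\Omega$, then $\Omega/\operatorname{Ann}_\Omega Y\subseteq\Omega_r/\operatorname{Ann}_{\Omega_r}Y$ is a finite ring extension. Every character of the smaller ring extends to the larger, since $K$ is algebraically closed. By finiteness the extension is continuous, with values in a finite extension of $K_0$. This gives the second claim. ∎

Take a free resolution $F_*$ of $\mathbb F_p$ over $\mathbb F_p[[G]]$ that is finitely generated in degrees at most $n$. Put $C=(F_*)_{G'}$, and let $C^\iota$ be $C$ with the action of $Q$ inverted. For a profinite $\Omega$-module $Y$,
$$H_*(G')=H_*(C),\qquad H_*(G,Y)=H_*(C^\iota\hat\otimes_\Omega Y),\qquad H_*(S)=H_*(C\hat\otimes_\Omega C).$$
The last formula comes from the $S$-coinvariants of $F_*\hat\otimes F_*$. Also, $\operatorname{Hom}_\Omega(C,Y)$ computes $H^*(G,Y)$.

As $\Omega$ is Noetherian, we may replace $C_{n+1}$ by a finitely generated free module with the same image in $C_n$, and the higher terms by $0$. This changes none of the above groups in degrees at most $n$. We do so from now on.

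**Lemma 2.** *Let $\chi$ be a character, let $\mathfrak p$ be its kernel in $\Omega$, and let $i\le n$.*

*(a) If $i<h(\chi^{-1})$, then $H_i(G,Y)_{\mathfrak p}=0$ for every profinite $\Omega$-module $Y$. If $i=h(\chi^{-1})$, $Y$ is finitely generated and $\chi\in\operatorname{supp}Y$, then $H_i(G,Y)_{\mathfrak p}\ne0$.*

*(b) $H_i(S)$ is finitely generated over $\Omega$. Its support omits $\chi$ if $i<2h(\chi)$, and contains $\chi$ if $i=2h(\chi)$.*

*(c) If $i=h(\chi)$, then $\chi\in\operatorname{supp}H_i(G')$.*

*Proof.* Over the local ring $\Omega_{\mathfrak p}$, the complex $C_{\mathfrak p}$ is homotopy equivalent to a minimal free complex. Its rank in degree $i\le n$ is $b_i(\chi)$. So, in degrees at most $n$, the minimal complex vanishes below degree $h(\chi)$ and has non-zero homology in degree $h(\chi)$. The same holds for $(C^\iota)_{\mathfrak p}$ with $\chi^{-1}$ in place of $\chi$.

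The lowest homology of a tensor product is the tensor product of the lowest homologies. Over a local ring, the tensor product of two non-zero finitely generated modules is non-zero. All the claims follow. ∎

If $\chi\neq1$ then $H^*(Q,K_0(\chi))=0$. Restriction to $G'$ therefore gives
$$H^1(G,K_0(\chi))\cong\operatorname{Hom}_\Lambda(M,K_0(\chi)),\qquad\text{so}\qquad b_1(\chi)=\dim_K (M\otimes_\chi K).\tag{1}$$
By Theorem C(3), $W\otimes_\chi K\cong\bigwedge^2(M\otimes_\chi K)$ for $\chi\ne1$. Hence
$$\operatorname{supp}W\setminus\{1\}=U.\tag{2}$$
In particular, $W$ is a finitely generated pro-$p$ group if and only if $U=\emptyset$.

Suppose $\omega\in U$ takes values in $K_0$, and write $K_0=\mathbb F_q((T))$. The values of $\omega$ lie in the torsion-free group $1+T\mathbb F_q[[T]]$. We write $\omega_\tau$ for the result of substituting $\tau$ for $T$. Here $\tau$ may be a variable, or an element of $K$ with $|\tau|<1$. If $0<|\tau|<1$, the substitution is a field embedding, so $\omega_\tau\in U$.

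**Lemma 3.** *If $\omega\in U$, there are $\tau_0,\dots,\tau_d\in K$ with $|\tau_i|<1$, $\tau_0\ne0$ and $\omega_{\tau_0}\cdots\omega_{\tau_d}=1$. In particular, $U\ne\emptyset$ implies $c(G)\le d+2$.*

*Proof.* Since $\omega$ kills the torsion of $Q$, the condition $\omega_{T_0}\cdots\omega_{T_d}=1$ is given by $d$ equations in the maximal ideal of $\mathbb F_q[[T_0,\dots,T_d]]$. The quotient by these equations has positive dimension, so it maps onto a one-dimensional domain. Embed that domain in $K$ over $\mathbb F_q$, as in Lemma 1. The images $\tau_i$ of the $T_i$ are not all zero, and we may renumber them.

Taking $\alpha=\omega_{\tau_0}$ and $\beta=1$, and omitting trivial factors, gives a relation of cost at most $d+2$. ∎

## 4. Sufficiency

Let $(\Gamma,B)$ be either $(\mathfrak X,L)$ or $(P,S)$, so that $\Gamma=B\rtimes G$. Consider the following condition.

> $(\dagger_j)$ The $\Omega$-module $H_j(B)$ is finitely generated, and $j+h(\chi^{-1})>n$ for every $\chi\neq1$ in its support.

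**Lemma 4.** *If $(\dagger_j)$ holds for all $j\le n$, then $\Gamma$ is $FP_n$. If $\Gamma$ is $FP_n$, then $(\dagger_j)$ holds for all $j\le n-1$.*

*Proof.* We use the spectral sequence $E^2_{ij}=H_i(G,H_j(B))\Rightarrow H_{i+j}(\Gamma)$, with $\Omega$ acting on $E^2$ through the coefficients. If $(\dagger_j)$ holds and $i+j\le n$, then $E^2_{ij}$ is finite by Lemmas 1(a) and 2(a). This proves the first claim.

For the second, we first show that the differentials are $\Omega$-linear. Fix $g\in G$. For $u\in G$, the element $g^\psi u(g^\psi)^{-1}$ lies in $Du$, so it acts on $L$ exactly as $u$ does. Hence
$$\theta_g(\ell u)=\ell\, g^\psi u(g^\psi)^{-1}\qquad(\ell\in L,\ u\in G)$$
defines an automorphism of $\mathfrak X$. It fixes $L$ pointwise and induces conjugation by $g$ on $\mathfrak X/L$. Compose its inverse with conjugation by $g$. The result is an automorphism that is trivial on $\mathfrak X/L$ and is conjugation by $g$ on $L$. It descends to $P$, and it acts on $E^2$ as $\bar g$. So the differentials commute with $Q$ and, by continuity, with $\Omega$.

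Now let $\Gamma$ be $FP_n$, let $s\le n-1$, and assume $(\dagger_j)$ for $j<s$. The group $E^\infty_{0s}$ is finite, and so are the sources of all differentials into position $(0,s)$. Thus $E^2_{0s}$ is finite, and $H_s(B)$ is finitely generated.

Suppose that $1\neq\chi\in\operatorname{supp}H_s(B)$ and $i:=h(\chi^{-1})\le n-s$. Localise the spectral sequence at $\ker\chi$. The rows $j<s$ vanish, because $(\dagger_j)$ gives $\chi\notin\operatorname{supp}H_j(B)$. By Lemma 2(a), the columns to the left of $i$ vanish and the term in position $(i,s)$ does not. That term therefore survives, so $E^\infty_{is}$ is infinite. Since $i+s\le n$, this is a contradiction. ∎

Lemmas 2(b) and 4 immediately give the following.

**Proposition 5.** *$P$ is $FP_n$ if and only if $2h(\chi)+h(\chi^{-1})>n$ for all $\chi\ne1$.*

We need one fact about an abelian pro-$p$ group $V$, with $p$-torsion subgroup $V[p]$.

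> **(H)** The group $H_m(V)$ has a natural finite filtration whose factors are indexed by the pairs $(r,s)$ with $r+2s=m$. The $(r,s)$ factor is a natural subquotient of $(V/p)^{\hat\otimes r}\hat\otimes V[p]^{\hat\otimes s}$. The factor with $s=0$ is the closed span of the Pontryagin products of classes of degree one.

For finite $V$, the factor is $\bigwedge^r(V/p)$ tensored with the $s$-th divided power of $V[p]$. This is Cartan's theorem for odd $p$ [Br, V.6.6], and it is proved in [IZ] for $p=2$. Statement (H) follows by taking inverse limits.

**Proof of Theorem A(1).** Assume $c(G)>n$. We verify $(\dagger_j)$ for $L$ and $1\le j\le n$; the case $j=0$ is trivial. The central extension $W\to L\to S$ has a $Q$-equivariant spectral sequence
$$E^2_{im}=H_i(S)\hat\otimes H_m(W)\Rightarrow H_{i+m}(L).\tag{3}$$
Multiplication $L\times W\to L$ makes it a spectral sequence of $H_*(W)$-modules. By (H), the module $H_j(L)$ has a finite filtration whose factors are subquotients of the modules
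$$H_i(S)\hat\otimes(W/p)^{\hat\otimes r}\hat\otimes W[p]^{\hat\otimes s}\qquad(i+r+2s=j,\ (i,s)\ne(0,0))$$
or of
$$H_1(L)\hat\otimes(W/p)^{\hat\otimes(j-1)} .$$
The last module accounts for the case $i=s=0$, because the product map $H_1(W)^{\hat\otimes j}\to H_j(L)$ factors through it. Recall that $H_1(L)$ is finite.

Fix one of these tensor products. Choose a character in the support of each factor, not all trivial. We claim that the non-trivial ones can be listed as $\alpha,\omega_1,\dots,\omega_m$, with $\omega_l\in U$ and $2h(\alpha)+m\le j$.

If the character from the first factor is non-trivial, take it as $\alpha$ and use Lemma 2(b) and (2). Otherwise there are at most $j-1$ non-trivial characters, all in $U$. Any one of them can then serve as $\alpha$, with $h(\alpha)=1$. This proves the claim.

Let $\chi=\alpha\omega_1\cdots\omega_m$. Since $c(G)>n$, we have $j+h(\chi^{-1})>n$. In particular $\chi\ne1$. By Lemma 1(b), the tensor product is finitely generated, and every non-trivial character in its support satisfies this inequality. So $(\dagger_j)$ holds, and Lemma 4 applies. ∎

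## 5. Necessity in degrees three and four

Let $J$ be the image of $H_2(L)$ in $H_2(S)$.

**Lemma 6.** *If $h(\chi)=1$, then $\chi\in\operatorname{supp}J$. If moreover $\mathfrak X$ is $FP_n$ with $n\geq 3$, then $h(\chi^{-1})\ge n-1$.*

*Proof.* By (1), there are a crossed homomorphism $x:G\to K_0(\chi)$ and an element $u\in G'$ with $x(u)\ne0$. Choose $v\in D$ with $\rho(v)=(1,u,1)$. The elements
$$\ell_1=uv^{-1},\qquad \ell_2=u^\psi v^{-1}$$
lie in $L$, and they map to $(u,1)$ and $(1,u)$ in $S$. Since $v$ commutes with both, and $u$ commutes with $u^\psi$, the elements $\ell_1$ and $\ell_2$ commute. They therefore define a torus class in $H_2(L)$.

The cross product $x\times x$ is a class of degree two on $G\times G$, and $S$ acts trivially on its coefficients. Evaluation gives an $\Omega$-linear map $H_2(S)\to K_0(\chi)$. Its value on the image of the torus class is $\pm x(u)^2\ne0$. Hence $\chi\in\operatorname{supp}J$.

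The last claim follows from $(\dagger_2)$, which holds by Lemma 4. ∎

**Proposition 7.** *If $n\le4$ and $\mathfrak X$ is $FP_n$, then $c(G)>n$.*

*Proof.* There is nothing to prove for $n=2$. A relation of cost $3$ has $h(\alpha)=1$, and has the form $\alpha\beta=1$ with $h(\beta)=1$, or $\alpha\omega_1=1$. Thus
$$c(G)=3\iff h(\chi)=h(\chi^{-1})=1\text{ for some }\chi.\tag{4}$$
So Lemma 6 settles $n=3$.

Let $n=4$, and suppose there is a relation of cost $4$. Then $h(\alpha)=1$, and Lemma 6 excludes $m=0$. If $m=2$, then $\beta=1$ and we may rename $\omega_2$ as $\beta$. So the relation has the form $\alpha\beta\omega=1$, with $h(\beta)=1$ and $\omega\in U$.

Put $\chi=\alpha\omega=\beta^{-1}$. Lemma 6 gives $h(\chi)\ge3$, so $\chi\notin\operatorname{supp}H_4(S)$ by Lemma 2(b). By $(\dagger_3)$, the module $H_3(L)$ is finitely generated and $\chi\notin\operatorname{supp}H_3(L)$.

In (3) we have $J=E^\infty_{20}$. By $H_*(W)$-linearity, $J\hat\otimes H_1(W)\subseteq E^2_{21}$ consists of permanent cycles. The only differential into position $(2,1)$ comes from $E^2_{40}=H_4(S)$. So $J\hat\otimes(W/p)$ is an extension of a subquotient of $H_3(L)$ by a subquotient of $H_4(S)$. It is therefore finitely generated, and $\chi$ is not in its support.

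But $\alpha\in\operatorname{supp}J$ and $\omega\in\operatorname{supp}(W/p)$. This contradicts Lemma 1(b). ∎

## 6. Necessity in large degrees

**Proposition 8.** *If $\mathfrak X$ is $FP_{2d+2}$, then $U=\emptyset$. Equivalently, $W$ is a finitely generated pro-$p$ group.*

*Proof.* Let $n=2d+2$ and suppose $\omega\in U$. Then $d\ge1$. Write $K_0=\mathbb F_q((T))$ as before Lemma 3, and put $j=d+1$.

We shall construct a cohomology class on $\mathfrak X$ that detects products of $j$ classes from $H_1(W)$. Its set of values will be too large for a group of type $FP_n$.

**Step 1: a class on $G$.** For $k\ge0$ put $\mathcal O_k=\mathbb F_q[[s_1,\dots,s_k]]$ and $\alpha_k=\omega_{s_1}\cdots\omega_{s_k}$. Let $a_k$ be the least $i\le n$ for which $H^i(G,\mathcal O_k(\alpha_k))$ is not $\mathcal O_k$-torsion, or $\infty$ if there is none. Thus $a_0=0$.

For $k\ge d$, Lemma 3 shows that $\alpha_k$ specialises to $\omega_{\tau_0}^{-1}$, where $h(\omega_{\tau_0})=1$. The ranks of the differentials of $\operatorname{Hom}_\Omega(C,\mathcal O_k(\alpha_k))$ can only drop under specialisation. So Lemma 6 gives
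$$a_k\ge h(\omega_{\tau_0}^{-1})\ge2d+1\qquad(k\ge d).$$
Fix the largest $k\le d-1$ with $a_k\le k$, and write $a=a_k$ and $\alpha=\alpha_k$. Then $a+j\le2d$, and
$$a_{k+i}>a+i\qquad(1\le i\le j).\tag{5}$$
Indeed, this follows from maximality of $k$ when $k+i<d$, and from the preceding bound otherwise.

Choose a non-torsion class $z\in H^a(G,\mathcal O_k(\alpha))$. As in Lemma 2, the localisation of $C$ at $\ker\alpha$ is equivalent to a free complex starting in degree $a$. Hence
$$H_a(C\otimes_\Omega\operatorname{Frac}\mathcal O_k)=H_a(G')\otimes_\Omega\operatorname{Frac}\mathcal O_k .$$
So $z(\eta)\ne0$ for some $\eta\in H_a(G')$.

Put $\mathcal O=\mathcal O_k[[t_1,\dots,t_j]]$ and $\mathbb K=\operatorname{Frac}\mathcal O$. For $I\subseteq\{1,\dots,j\}$ put $\omega_I=\prod_{l\in I}\omega_{t_l}$. Write $\mathcal O(\lambda,\mu)$ for the rank one $(G\times G)$-module on which the two factors act by $\lambda$ and $\mu$. If $|I|=i\ge1$, then
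$$\begin{aligned}H^r(G,\mathcal O(\alpha\omega_I))\otimes\mathbb K&=0&&\text{for }r\le a+i,\\ H^r(G\times G,\mathcal O(\alpha\omega_I,\omega_I))\otimes\mathbb K&=0&&\text{for }r\le a+i+1.\end{aligned}\tag{6}$$
The first line is (5). The second follows from it by the Künneth formula, since $H^0(G,\mathcal O(\omega_I))=0$. All these degrees are less than $n$.

**Step 2: representations of $\mathfrak X$.** Since $b_1(\omega)\ge2$, there are crossed homomorphisms $x,y:G\to\mathbb F_q[[T]](\omega)$ whose classes are linearly independent over $K_0$. Send $g$ and $g^\psi$, respectively, to
$$\begin{pmatrix}\omega(g)&x(g)&y(g)&0\\0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}\omega(g)&0&0&0\\0&\omega(g)&0&y(g)\\0&0&\omega(g)&-x(g)\\0&0&0&1\end{pmatrix}.$$
Then $[g,u^\psi]$ goes to $1+(x(g)y(u)-y(g)x(u))e_{14}$. So this defines a representation of $\mathfrak X$. In it, $D$ acts by $1+\kappa e_{14}$, where $\kappa$ is the $\Lambda$-linear map $x\wedge y$ on $D/D'=\bigwedge^2A$.

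By (1), there are $u,u'\in G'$ with $x(u)y(u')\ne y(u)x(u')$. By Theorem C(2), the element $\delta u\wedge\delta u'$ comes from $W$. So $\kappa(W)$ contains some $f\ne0$. Choose $g_0\in G$ with $\sigma:=\omega(g_0)-1\ne0$. Since $W$ is a $\Lambda$-module,
$$f\sigma^m\in\kappa(W)\qquad\text{for all }m\ge0.\tag{7}$$

Substituting $t_l$ for $T$ gives a representation $V_l$ of $\mathfrak X$ over $\mathcal O$, with basis $v_1,\dots,v_4$, and a homomorphism $\kappa_l:W\to\mathcal O$. Define two complexes, in degrees $0$ and $1$:
$$X_l=\big[\langle v_1,v_2,v_3\rangle\to V_l/\mathcal Ov_1\big]\ \subseteq\ \widetilde X_l=\big[V_l\to V_l/\mathcal Ov_1\big].$$
They have the following properties.

* The group $D$ acts trivially on $X_l$, so $X_l$ is a complex of $(G\times G)$-modules. It is split over $\mathcal O$, with $H^0(X_l)=\mathcal O(\omega_{t_l},\omega_{t_l})$ and with $H^1(X_l)=\mathcal O$ the trivial module.
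* The inclusion $\mathcal Ov_1\to\widetilde X_l$ is a quasi-isomorphism of complexes of $\mathfrak X$-modules.
* The image of $v_4$ in $V_l/\mathcal Ov_1$ is fixed by $G\times1$. It defines a hypercohomology class $\epsilon_l\in\mathbb H^1(G\times1,X_l)$, which maps to $1\in H^0(G,H^1(X_l))$.

Consider the subgroup $G'\times W$ of $\mathfrak X$, where $G'$ lies in the first copy of $G$. Its image in $G\times G$ lies in $G\times1$. An element $(u,w)$ sends $v_4\in V_l$ to $v_4+\kappa_l(w)v_1$. Hence the image of $\epsilon_l$ in
$$\mathbb H^1(G'\times W,\widetilde X_l)=H^1(G'\times W,\mathcal O)$$
is $\pm\kappa_l$, pulled back from $W$.

**Step 3: a class on $\mathfrak X$.** Form the tensor product over $\mathcal O$
$$X=\mathcal O(\alpha,1)\otimes X_1\otimes\cdots\otimes X_j .$$
Its cohomology modules are $H^{j-i}(X)=\bigoplus_{|I|=i}\mathcal O(\alpha\omega_I,\omega_I)$.

For $\Gamma=G\times G$ or $G\times1$, consider the spectral sequence $E_2^{rs}=H^r(\Gamma,H^s(X))\otimes\mathbb K$ and its edge map
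$$\pi_\Gamma:\mathbb H^{a+j}(\Gamma,X)\otimes\mathbb K\to H^a(\Gamma,\mathcal O(\alpha,1))\otimes\mathbb K .$$
This map is surjective if $E_2^{a+i+1,\,j-i}=0$ for all $i\ge1$. It is injective if $E_2^{a+i,\,j-i}=0$ for all $i\ge1$. So, by (6), $\pi_{G\times G}$ is surjective and $\pi_{G\times1}$ is injective.

Choose $\zeta$ with $\pi_{G\times G}(\zeta)=z\times1$. By injectivity of $\pi_{G\times1}$, the restriction of $\zeta$ to $G\times1$ is $\pm z\cup\epsilon_1\cup\dots\cup\epsilon_j$.

Put $\mu=\omega_{t_1}\cdots\omega_{t_j}$. Inflate $\zeta$ to $\mathfrak X$, and apply the map of complexes
$$X\to\mathcal O(\alpha,1)\otimes\widetilde X_1\otimes\cdots\otimes\widetilde X_j\simeq\mathcal O(\alpha\mu,\mu).$$
After clearing denominators, we obtain $\xi\in H^{a+j}(\mathfrak X,\mathcal O(\alpha\mu,\mu))$ and $0\ne\gamma\in\mathcal O$ such that
$$\xi|_{G'\times W}=\gamma\,z\cup\kappa_1\cup\dots\cup\kappa_j.\tag{8}$$

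**Step 4: a dimension count.** Let $N$ be the kernel of $\mathfrak X\to G\times G\to Q\times Q$. It contains $G'\times W$. Since $\mathfrak X$ is $FP_n$ and $a+j\le n$, the module $H_{a+j}(N)$ is finitely generated over the Noetherian ring $\mathbb F_p[[Q\times Q]]$. Evaluating $\xi$ gives a continuous equivariant map
$$H_{a+j}(N)\to\mathcal O(\alpha\mu,\mu).$$

Regard $\mathcal O$ as an algebra over $\mathcal O_k[[Q]]$, with $Q$ acting by $\mu$. The action of $Q\times Q$ on $\mathcal O(\alpha\mu,\mu)$ factors through $\mathcal O_k[[Q]]$, because $\alpha$ takes values in $\mathcal O_k$. Hence the values of $\xi$ generate a finitely generated $\mathcal O_k[[Q]]$-submodule $\Sigma\subseteq\mathcal O$. In particular $\Sigma$ is closed.

Evaluate (8) on the product of $\eta$ with $w_1,\dots,w_j\in H_1(W)$. The value is $\pm\gamma z(\eta)\det(\kappa_l(w_i))$. Write $\sigma_l=\sigma(t_l)$. By (7), the module $\Sigma$ contains
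$$\gamma\,z(\eta)\prod_lf(t_l)\cdot\det(\sigma_l^{m_i})_{i,l}\qquad\text{for all }m_1,\dots,m_j\ge0 .$$
These determinants include the products of the Vandermonde determinant with all Schur polynomials. Schur polynomials span the symmetric polynomials over $\mathbb Z$. Therefore $\Sigma\supseteq e\mathcal B$, where $\mathcal B$ is the ring of symmetric power series in $\sigma_1,\dots,\sigma_j$ over $\mathcal O_k$, and
$$e=\gamma\,z(\eta)\prod_lf(t_l)\prod_{l<l'}(\sigma_l-\sigma_{l'})\ne0 .$$

The ring $\mathcal O$ is finite over $\mathcal B$, say $\mathcal O=\sum_i o_i\mathcal B$. Then $e\mathcal O\subseteq\sum_io_i\Sigma$. Since $\mathcal O_k[[Q]]$ is Noetherian, $\mathcal O\cong e\mathcal O$ is a finitely generated module over it. This is impossible, because
$$\dim\mathcal O=k+d+1>k+d=\dim\mathcal O_k[[Q]].\qquad∎$$

## 7. Completion of the proofs

We use two further known facts.

* If a normal subgroup of a pro-$p$ group is $FP_\infty$, then the group is $FP_n$ if and only if the quotient is. This follows by induction from the Lyndon–Hochschild–Serre spectral sequence.
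* The metabelian group $G/G''$ is $FP_m$ if and only if $M^{\hat\otimes m}$ is finitely generated over $\Lambda$ under the diagonal action. This is due to King [Ki2] for $m=2$ and to Kochloukova [Ko] in general.

By Nakayama's lemma and Lemma 1(b), the condition in the second fact says that no non-empty list of at most $m$ non-trivial characters in $\operatorname{supp}M$ has product $1$. We then call $M$ *$m$-tame*.

**Proof of Theorem A(2) and (3).** Let $\mathfrak X$ be $FP_n$. Its retract $G$ is then $FP_n$, and we must show $c(G)>n$. The case $n\le4$ is Proposition 7.

Suppose $U=\emptyset$. By (2), $W$ is a finitely generated abelian pro-$p$ group, so $P$ is $FP_n$. Every relation has $m=0$, so Proposition 5 gives $c(G)>n$. By Proposition 8, this covers the case $n\ge2d+2$. It also covers 2-generated groups, for which $b_1(\chi)\le1$ whenever $\chi\ne1$.

Suppose $d\le2$ and $U\ne\emptyset$. Lemma 3 gives $c(G)\le4$, so $\mathfrak X$ is not $FP_4$ by Proposition 7. Thus $n\le3$, a case already treated.

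Suppose $G$ is metabelian. Then $M=G'$ is $n$-tame. By Lemma 2(c), (H) and Lemma 1(b), a character $\chi$ with $h(\chi)\le n$ is a product of at most $h(\chi)$ elements of $\operatorname{supp}M$. Also $U\subseteq\operatorname{supp}M$. A relation of cost at most $n$ would therefore contradict $n$-tameness. ∎

**Proof of Theorem B.**

1. By (1) and (4), $c(G)>3$ if and only if $M$ is 2-tame. This holds if and only if $G/G''$ is finitely presented. Now apply Theorem A.
2. By Theorem A, $\mathfrak X$ is $FP_\infty$ if and only if $G$ is $FP_\infty$ and $c(G)=\infty$. By Lemma 3, $c(G)=\infty$ is equivalent to the stated conditions on characters.
3. The last paragraph of the preceding proof shows that every metabelian $G$ of type $FP_n$ has $c(G)>n$. Now apply Theorem A(1).
4. Let $G$ be finitely presented. By the proof of [KM, Theorem C], $\nu_p(G)$ maps onto $P$, and the kernel is an extension of $H_2(G,\mathbb Z_p)$ by a finitely generated abelian pro-$p$ group. This kernel is $FP_\infty$, so Proposition 5 gives the result. ∎

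## 8. Examples

**Two groups of cohomological dimension two.** Let $p$ be odd. Put $r(u)=[g_2,u]\,[g_1,[g_1,u]]^{-1}$, and define pro-$p$ groups
$$G_1=\langle g_1,g_2\mid r([g_1,g_2])\rangle,\qquad G_2=\langle g_1,g_2,g_3\mid r([g_1,g_2]),\ g_3^p\,r(g_3)\rangle .$$
For the Zassenhaus filtration, the relators have initial forms $[x_2,[x_1,x_2]]$ and $[x_2,x_3]$. With the order $x_1>x_3>x_2$, their leading monomials are $x_1x_2^2$ and $x_3x_2$. Neither is a subword of the other, and no proper prefix of either is a suffix of either. By Anick's criterion the presentations are strongly free, so both groups have cohomological dimension $2$ (see [Gä]). In particular they are $FP_\infty$. Both have $d=2$.

A character has $\chi(g_1)=1+s$ and $\chi(g_2)=1+s'$, and it kills $g_3$. If $x$ is a crossed homomorphism on the free group and $\chi(u)=1$, then $x(r(u))=(s'-s^2)x(u)$ and $x(u^p)=0$. So, for $\chi\ne1$:

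* if $s'\ne s^2$, all cohomology of $G_i$ with coefficients $\chi$ vanishes;
* if $s'=s^2$, then $b_1(\chi)=i$ for the group $G_i$.

If both $\chi\neq1$ and $\chi^{-1}$ lay on the curve $s'=s^2$, we would have $(1+s)^2+1+s^2=0$. This is impossible for $|s|<1$ and $p$ odd. Hence $c(G_1)=\infty$, while $c(G_2)=4$ by (4) and Lemma 3. We conclude:

* $\mathfrak X_p(G_1)$ is $FP_\infty$, although $G_1'/G_1''$ is not a finitely generated pro-$p$ group.
* $\nu_p(G_2)$ is $FP_\infty$, whereas $\mathfrak X_p(G_2)$ is $FP_3$ but not $FP_4$.

**The bound in Proposition 8 must grow linearly with $d$.** Let $2\le d<p$. Put $G=\mathbb F_p[[t]]^2\rtimes\mathbb Z_p^d$, where the $i$-th generator acts as multiplication by $1+it$. The characters in $\operatorname{supp}M$ send the $i$-th generator to $1+i\tau$, with $|\tau|<1$. The non-trivial ones lie in $U$.

Suppose that $d$ such characters have product $1$. Then the polynomial $\prod_{l=1}^d(1+\tau_lX)-1$ vanishes at $0,1,\dots,d$, so every $\tau_l$ is zero. Thus $M$ is $d$-tame, and $\mathfrak X_p(G)$ is $FP_d$ by Theorem B(3). Yet $W$ is not a finitely generated pro-$p$ group.
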